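# A short proof of the Larsen–Shalev theorem on products of two word values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen and Shalev proved that $w_1(\Gamma)w_2(\Gamma)=\Gamma$ for any two non-trivial words, provided $\Gamma$ is a large alternating group or a large finite simple group of Lie type of bounded dimension. We give short proofs of both cases. For alternating groups the proof is an explicit construction that uses no characters, algebraic geometry or analytic number theory. For groups of Lie type it consists of one counting lemma applied twice, and uses neither the Lang–Weil estimate nor Gluck's character bound.

## 1. Introduction

For a word $w$ in a free group and a group $\Gamma$, let $w(\Gamma)$ be the set of values of $w$ in $\Gamma$. The main theorem of Larsen and Shalev [LS09] has two parts, Theorems 1.5 and 1.6 in the arXiv version. We prove both, in the following forms.

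**Theorem A.** *Let $L\ge1$ and $n\ge 80\cdot 36^L$. Every element of $A_n$ is a product $xy$, where $x$ and $y$ lie in $w(A_n)$ for every non-trivial word $w$ of length at most $L$. In particular, $w_1(A_n)w_2(A_n)=A_n$ for any two such words.*

**Theorem B.** *Given $d$ and non-trivial words $w_1,w_2$, there is $N$ with the following property. Let $G$ be a simply connected almost simple algebraic group of dimension $d$ over a finite field $\mathbb F$, and let $\Gamma=G(\mathbb F)/Z(G(\mathbb F))$ be the associated finite simple group. If $|\Gamma|\ge N$, then $w_1(\Gamma)w_2(\Gamma)=\Gamma$. The same holds for Suzuki and Ree groups.*

### Previous proofs

*Alternating groups.* The proof in [LS09] uses the Weil bound, a three-primes theorem, character estimates for $S_n$ and a long combinatorial construction. A second proof [LS08] rests on sharp character bounds for $S_n$.

The shortest proof I know is that of Larsen, Shalev and Tiep [LST13, Theorem 3.1]. It obtains word values from regular representations of finite $p$-groups. It then quotes a theorem on squares of conjugacy classes [LS08, Theorem 1.10], which depends on those character bounds. The recent class-square theorem of [KLMS] also uses character bounds, together with hypercontractivity. Elementary proofs were known for power words [Dr, BES].

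*Bounded dimension.* The proof in [LS09] shows that the non-central fibres of the product of the two word maps are irreducible, and then applies the Riemann hypothesis over finite fields. Larsen, Shalev and Tiep [LST20] later showed that the product of any two normal subsets of positive density contains $\Gamma\setminus\{1\}$.

The shortest proof I know is Skresanov's [Sk]. It is a brief spectral argument with two substantial inputs: Larsen's theorem that $w(\Gamma)$ has positive density [La], and Gluck's bound $|\chi(g)|/\chi(1)=O(q^{-1/2})$ [Gl].

The theorem was extended to all large finite simple groups in [LST11]. That extension is not treated here.

### What is new

For $A_n$, we do not try to cover the group by the square of one conjugacy class, which is the step that called for character theory. We write the given permutation as a product of two involutions. We then modify the factors locally until their numbers of 2-cycles and 3-cycles are divisible by a prescribed integer (Proposition 3). Such permutations are easily seen to be word values. The proof quotes no theorem, and it gives an explicit threshold for $n$.

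For groups of Lie type, we replace both inputs of Skresanov's argument by one consequence of Bézout's inequality (Lemma 4). Applied to a word map, it gives positive density. Applied to a product of conjugates, it shows that character ratios tend to zero. This is weaker than Gluck's bound, but it is enough.

Besides basic character theory, basic algebraic geometry and the standard description of groups of Lie type, the proof of Theorem B quotes two classical results. The first is also used in the earlier proofs.

- **Borel's theorem** [Bo]. If $G$ is a connected semisimple group over an algebraically closed field and $w$ is a non-trivial word in $m$ letters, then $w\colon G^m\to G$ is dominant.
- **Jordan's theorem** [Is, Theorem 14.12]. A finite subgroup of $\mathrm{GL}_k(\mathbb C)$ has an abelian normal subgroup whose index is bounded in terms of $k$.

## 2. Alternating groups

Permutations are composed from right to left. A permutation has **type $(a,b)$** if it consists of $a$ cycles of length 2, $b$ cycles of length 3, and any number of fixed points.

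### A supply of word values

The first lemma uses Magnus's expansion [Ma]. The idea of obtaining word values in $A_n$ from $p$-groups appears in [LST13].

**Lemma 1.** *Let $w$ be a non-trivial word of length at most $L$. If $x\in S_n$ has type $(a,b)$, with $a$ and $b$ divisible by $6^L$, then $x\in w(A_n)$.*

*Proof.* Let $w$ be a word in $z_1,\dots,z_m$. Write $w=z_{i_1}^{e_1}\cdots z_{i_s}^{e_s}$, with non-zero exponents and distinct adjacent indices. Fix $p\in\{2,3\}$ and write $e_t=q_tf_t$, where $q_t$ is a power of $p$ and $p\nmid f_t$.

Consider $w(1+X_1,\dots,1+X_m)$ as a power series over $\mathbb F_p$ in non-commuting variables. Since
$$(1+X)^{e_t}=1+f_tX^{q_t}+\text{higher terms},$$
the monomial $X_{i_1}^{q_1}\cdots X_{i_s}^{q_s}$ has coefficient $f_1\cdots f_s\neq0$. Its degree is at most $L$. Among the non-constant monomials that occur in the series, choose one of least degree, say $X_{j_1}\cdots X_{j_k}$, with coefficient $c\ne0$. Then $1\le k\le L$.

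Let $E_{s,t}$, for $0\le s,t\le k$, be the matrix units, and put
$$B_i=\sum_{t:\ j_t=i}E_{t-1,t}.$$
Every product of $k$ or more of the $B_i$ vanishes, except for $B_{j_1}\cdots B_{j_k}=E_{0,k}$. Hence
$$w(I+B_1,\dots,I+B_m)=I+cE_{0,k}.$$
The matrices $I+B_i$ permute the set $P$ of the $p^k$ column vectors with last coordinate 1. On $P$, the matrix $I+cE_{0,k}$ acts as a non-zero translation, so it has $p^{k-1}$ cycles, all of length $p$.

Since $2p^{k-1}$ divides $6^L$, we can identify the union of the $p$-cycles of $x$ with an even number of copies of $P$, so that $x$ acts on each copy as this translation. Let $g_i$ act on each copy as $I+B_i$. Do this for both $p=2$ and $p=3$, and let $g_i$ fix the fixed points of $x$. Each $g_i$ is even, because the copies come in pairs, and $w(g_1,\dots,g_m)=x$. ∎

### Factoring one cycle

**Lemma 2.** *Let $\ell\ge1$ and $a,b,c\ge0$ be integers with $a+2b+3c=\lfloor(\ell-1)/2\rfloor$. If $\ell$ is odd, every $\ell$-cycle in $S_\ell$ is a product of two permutations of type $(a,\,b+2c)$. If $\ell$ is even, the same holds except that one factor, whichever we choose, has one extra 2-cycle.*

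*Proof.* In each row of the following table, $uv=(0\ 1\ \cdots\ r)$ and $v$ fixes $0$.

| $r$ | $u$ | $v$ |
|---|---|---|
| 2 | $(0\ 1)$ | $(1\ 2)$ |
| 4 | $(0\ 1\ 2)$ | $(2\ 3\ 4)$ |
| 6 | $(0\ 1\ 5)(3\ 6\ 4)$ | $(1\ 2\ 4)(3\ 6\ 5)$ |
| 1 | $(0\ 1)$ | identity |

(The third row is $u(i)=4i+1$ and $v(i)=2i$ modulo 7.)

Suppose that $x$ and $y$ permute a set $\Omega$, that $xy$ is a single cycle on $\Omega$, and that $x$ has a fixed point. We *attach* a row as follows. Call that fixed point $0$, add new points $1,\dots,r$, and replace $(x,y)$ by $(ux,\,yv)$.

Since $x$ and $v$ fix $0$, the supports of $u$ and $x$ are disjoint, and so are those of $y$ and $v$. Thus the numbers of 2-cycles and 3-cycles add. The new product $uxyv$ is conjugate to $(xy)(vu)$. This is a product of two cycles whose underlying sets share exactly one point, so it is a single cycle on the enlarged set. In the first three rows $u$ fixes a new point, so $ux$ has a fixed point and we can attach again.

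Start from a single point, and attach the first three rows $a$, $b$ and $c$ times respectively. This gives two permutations of type $(a,\,b+2c)$ whose product is a full cycle on $1+2a+4b+6c$ points. If $\ell$ is even, finish by attaching the last row. The two factors may be interchanged, since $yx$ is conjugate to $xy$. All $\ell$-cycles are conjugate in $S_\ell$, so the lemma follows. ∎

### Factoring an even permutation

**Proposition 3.** *Let $M\ge1$ and $n\ge80M^2$. Every $g\in A_n$ is a product of two permutations of the same type $(a,b)$, with $a$ and $b$ divisible by $M$.*

*Proof.* We count fixed points as cycles. Pair off cycles of $g$ of equal length, leaving at most one cycle of each length unpaired.

Factor each cycle on its own points by Lemma 2, with $b=c=0$. For each cycle of even length we must choose which factor receives the extra 2-cycle. Make opposite choices for the two members of a pair. Since $g$ is even, the number of unpaired cycles of even length is even. Make one choice for half of them, and the other choice for the rest.

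We obtain $g=xy$, where $x$ and $y$ both have type $(s,0)$ for some $s$. Choose $j$ with $0\le j<M$ and $M\mid s+j$.

*Case 1: some cycle of $g$ has length $\ell>8M$.* Put $h=\lfloor(\ell-1)/2\rfloor$, so $h\ge4M$. This cycle was factored using the triple $(h,0,0)$ in Lemma 2. Factor it instead using
$$(h-4M+j,\ \ 2M-2j,\ \ j),$$
keeping the same choice for the extra 2-cycle if $\ell$ is even. This is allowed, because the entries are non-negative and
$$(h-4M+j)+2(2M-2j)+3j=h.$$
Now $x$ and $y$ both have type $(s+j-4M,\ 2M)$, as required.

*Case 2: all cycles of $g$ have length at most $8M$.* There are at least $10M$ cycles, and at most $8M$ of them are unpaired. So there are at least $M$ pairs.

At present, a pair of $\ell$-cycles contributes exactly $\ell-1$ transpositions to each of $x$ and $y$, whatever the parity of $\ell$. It can also be factored with $\ell$ transpositions in each factor. Indeed, the involutions $i\mapsto1-i$ and $i\mapsto-1-i$ of $\mathbb Z/2\ell\mathbb Z$ have no fixed points, and their product $i\mapsto i+2$ consists of two $\ell$-cycles. Use this factorization on $j$ of the pairs. Now $x$ and $y$ both have type $(s+j,\,0)$. ∎

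**Proof of Theorem A.** Apply Proposition 3 with $M=6^L$, and then apply Lemma 1 to each factor. ∎

## 3. Groups of Lie type

### Set-up

Only finitely many Dynkin diagrams occur in bounded dimension, so we fix a connected diagram $\Delta$. We use the standard description of the corresponding finite groups; see [St] and [MT, Chapters 21–24].

Let $K=\overline{\mathbb F}_p$. From now on, $G$ denotes the simply connected Chevalley group of type $\Delta$ over $K$, and $d=\dim G$. We realize $G$ as a closed subgroup of $\mathrm{SL}_e(K)\subset K^{e^2}$, where $e$ and the integer polynomials defining $G$ depend only on $\Delta$. The groups in Theorem B have the form
$$\Gamma=H/Z(H),\qquad H=\{x\in G:\ \sigma(x^{(q)})=x\}.$$
Here $q$ is a power of $p$, and $x^{(q)}$ is obtained by raising each entry of $x$ to the power $q$. The map $\sigma$ is the identity, a graph automorphism or, for Suzuki and Ree groups, the exceptional isogeny.

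Graph automorphisms are defined over $\mathbb Z$, and only three exceptional isogenies occur. So $\sigma$ is given by polynomials of bounded degree. The order formulas give
$$|H|\asymp q^d, \tag{1}$$
with implied constants depending only on $\Delta$.

For a closed subset $V$ of an affine space over $K$, let $\deg V$ be the sum of the degrees of its irreducible components. We use two standard facts [He]:

- Bézout's inequality: $\deg(V\cap V')\le\deg V\cdot\deg V'$.
- For a linear map $\pi$, we have $\deg\overline{\pi(V)}\le\deg V$.

The first has a well-known consequence. If $Z$ is the zero set of any family of polynomials of degree at most $D$, where $D\geq1$, then
$$\deg(V\cap Z)\le D^{\dim V}\deg V. \tag{2}$$
To see this, we may assume that $V$ is irreducible and not contained in $Z$. Intersect $V$ with the zero set of one polynomial of the family that does not vanish identically on $V$. This lowers the dimension and multiplies the degree by at most $D$. Now use induction on the dimension.

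Taking $V$ to be the whole space in (2) shows that equations of bounded degree in boundedly many variables define a set of bounded degree. Also, $H^m$ is cut out of $G^m$ by equations of degree $O(q)$. So (2) gives
$$|V\cap H^m|=O_{\Delta,m}\big(q^{\dim V}\deg V\big)\qquad\text{for every closed }V\subseteq G^m. \tag{3}$$

### The counting lemma

Write $\mathbb E$ for the uniform average, and put $\|\varphi\|=(\mathbb E_{y\in H}|\varphi(y)|^2)^{1/2}$.

**Lemma 4.** *Let $f\colon G^m\to G$ be a dominant morphism, given by polynomials of degree at most $D$, with $f(H^m)\subseteq H$. Then every function $\varphi\colon H\to\mathbb C$ with $|\varphi|\le1$ satisfies*
$$\big|\mathbb E_{x\in H^m}\,\varphi(f(x))\big|\le C\,\big(\|\varphi\|+q^{-1}\big),$$
*where $C$ depends only on $\Delta$, $m$ and $D$.*

*Proof.* All implied constants depend only on $\Delta$, $m$ and $D$. The closed set
$$W=\{(x,x')\in G^m\times G^m:\ f(x)=f(x')\}$$
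has degree $O(1)$. Let $W_0$ be the union of its components of dimension at most $(2m-1)d$, and let $W_1$ be the union of the others. Let $\pi\colon W\to G^m$ be the first projection, and put $E=\overline{\pi(W_1)}$. Then $\deg E=O(1)$.

Since $f$ is dominant, its fibres over some dense open set $U\subseteq G$ have dimension $(m-1)d$. The same therefore holds for the fibres of $\pi$ over the dense open set $f^{-1}(U)$. So any component of $W$ that dominates $G^m$ has dimension at most $md+(m-1)d$. As $G^m$ is irreducible, it follows that $\dim E<md$. By (1) and (3),
$$|E\cap H^m|=O(|H|^m/q).$$

For $y\in H$, let $\nu(y)$ be the number of $x\in H^m\setminus E$ with $f(x)=y$. A point $(x,x')\in W$ with $x\notin E$ lies in $W_0$. Using (1) and (3) again,
$$\sum_{y\in H}\nu(y)^2\le|W_0\cap H^{2m}|=O(|H|^{2m-1}).$$
By the Cauchy–Schwarz inequality,
$$\Big|\sum_{x\in H^m}\varphi(f(x))\Big|\le|E\cap H^m|+\sum_{y\in H}\nu(y)|\varphi(y)|=O(|H|^m/q)+O(|H|^m\|\varphi\|).$$
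Dividing by $|H|^m$ proves the lemma. ∎

### Proof of Theorem B

Fix $\Delta$, $w_1$ and $w_2$, and let $|\Gamma|\to\infty$. By (1), $q\to\infty$. We also regard functions on $\Gamma$ as functions on $H$, which does not change their averages.

**Step 1: word values have positive density.** Put $\alpha_i=|w_i(\Gamma)|/|\Gamma|$. The word map of $w_i$ on $G$ is dominant by Borel's theorem. It is given by polynomials of bounded degree, since inversion on $\mathrm{SL}_e$ is polynomial. Apply Lemma 4 to this map, with $\varphi$ the indicator function of $w_i(\Gamma)$. We get
$$1\le C\big(\sqrt{\alpha_i}+q^{-1}\big).$$
So there is a constant $\delta>0$ such that $\alpha_1,\alpha_2\ge\delta$ for all large $\Gamma$.

**Step 2: character ratios tend to zero.** Let $g\in H\setminus Z(H)$, and define $f\colon G^d\to G$ by
$$f(x_1,\dots,x_d)=x_1gx_1^{-1}\cdots x_dgx_d^{-1}.$$
This map is given by polynomials whose degree is bounded independently of $g$, and $f(H^d)\subseteq H$.

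A standard dimension argument, also used in [LS09], shows that $f$ is dominant. The class $S$ of $g$ in $G$ is irreducible and has more than one point, so it is infinite. Let $Y_j$ be the closure of the set of products of $j$ elements of $S$, with $Y_0=\{1\}$. Each $Y_j$ is irreducible and invariant under conjugation, and $sY_j\subseteq Y_{j+1}$ for all $s\in S$.

Suppose that $\dim Y_{j+1}=\dim Y_j$. Then $sY_j=Y_{j+1}$ for all $s\in S$. So the closed normal subgroup $\{h\in G: hY_j=Y_j\}$ contains the infinite set $g^{-1}S$. Since $G$ is almost simple, this subgroup is $G$, and hence $Y_j=G$. Thus $\dim Y_j$ increases strictly until it reaches $d$. Therefore $Y_d=G$, and $f$ is dominant.

Now let $\rho$ be a non-trivial irreducible complex representation of $\Gamma$, with character $\chi$. Put $\varphi=\chi/\chi(1)$, so that $|\varphi|\le1$ and $\|\varphi\|=1/\chi(1)$. By Schur's lemma,
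$$\mathbb E_{x\in H}\,\rho(xgx^{-1})=\varphi(g)I.$$
Multiplying $d$ copies of this identity and taking traces gives $\mathbb E_{x\in H^d}\,\varphi(f(x))=\varphi(g)^d$. By Lemma 4,
$$\left|\frac{\chi(g)}{\chi(1)}\right|^d\le C\left(\frac1{\chi(1)}+\frac1q\right), \tag{4}$$
where $C$ depends only on $\Delta$.

Since $\Gamma$ is non-abelian and simple, $\rho$ is faithful, and Jordan's theorem bounds $|\Gamma|$ in terms of $\chi(1)$. Hence the least degree of a non-trivial irreducible character tends to infinity with $|\Gamma|$. By (4),
$$R:=\max_{\chi\ne1}\ \max_{g\in\Gamma\setminus\{1\}}\frac{|\chi(g)|}{\chi(1)}\longrightarrow0.$$

**Step 3: conclusion.** The sets $w_1(\Gamma)$ and $w_2(\Gamma)$ are invariant under conjugation. Expand their indicator functions in irreducible characters as $\sum a_\chi\chi$ and $\sum b_\chi\chi$. Then
$$a_1=\sum_\chi|a_\chi|^2=\alpha_1,\qquad b_1=\sum_\chi|b_\chi|^2=\alpha_2.$$
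Let $g\in\Gamma\setminus\{1\}$. The orthogonality relations and the Cauchy–Schwarz inequality give
$$\frac{\#\{(x,y)\in w_1(\Gamma)\times w_2(\Gamma):\ xy=g\}}{|\Gamma|}
=\sum_\chi a_\chi b_\chi\frac{\chi(g)}{\chi(1)}
\ \ge\ \alpha_1\alpha_2-R\sqrt{\alpha_1\alpha_2}.$$
By Step 1, the right side is positive once $R<\delta$. By Step 2, this holds for all large $\Gamma$. Finally, the identity is a value of every word, so it also lies in $w_1(\Gamma)w_2(\Gamma)$. ∎

**Sources of the ideas in this section.** Step 1 reproves Larsen's density theorem [La], and Step 3 is the character form of Skresanov's argument [Sk]. Products of random conjugates are used to bound characters by Larsen and Tiep [LT]. A map similar to the one in Step 2 appears in [LST20], where its geometry is deduced from Gluck's bound. We argue in the opposite direction and need only dominance. Dominant maps are also combined with harmonic analysis on finite groups in [BG].
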